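\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[A lower bound for the energy spectrum]
{A universal lower bound for the energy spectrum of three-dimensional Euler and Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kishimoto and Yoneda proved that a 3D Euler flow with finitely many Fourier modes is a stationary 2D-like flow or a Beltrami flow. Every other flow therefore excites infinitely many modes, but their theorem does not say how much energy these modes receive. We prove that every finite-energy weak solution of the Euler or Navier--Stokes equations on $\T^3$ either is a 2D-like or Beltrami flow with vanishing nonlinear term, or has time-integrated energy at least $\exp(-N^7)$ above wavenumber $N$, for all large $N$. The time interval is arbitrary, and no regularity or genericity is assumed. In particular, an Euler flow whose spectrum decays sufficiently fast is stationary. For genuinely three-dimensional flows the bound is uniform in the viscosity, and we extend it to flows with rotation and steady forcing.
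\end{abstract}

\maketitle

\section{Introduction}

In simulations of developed turbulence, vortex stretching passes energy from each scale to the next smaller ones \cite{GSK}. Kishimoto and Yoneda \cite{KY} asked whether an exact solution can display this mechanism within a limited range of scales. Extending a 2D result of Elgindi, Hu and \v{S}ver\'ak \cite{EHS}, they determined all 3D flows with finitely many Fourier modes, and found that none of them transfers any energy. So a flow in which energy moves at all must excite infinitely many modes. This leaves open the quantitative question:

\begin{quotation}
\begin{center}
How much energy must a flow send to the small scales?
\end{center}
\end{quotation}

Upper bounds are classical: the spectrum of a strong Navier--Stokes solution decays at least exponentially \cite{FT,DT}. Computations indicate that exponential decay is the typical behavior, with or without viscosity \cite{Br,FMB}; see \cite{BFPRT} for the history. Lower bounds are harder, because the many interactions feeding one mode may cancel. They have been obtained for special complex-valued solutions by Li and Sinai \cite{LS}, and for particular solutions of model equations by Chen, Li, Nguyen and Zhang \cite{CLNZ}. Barnes, Liew and Titi \cite{BLT} follow the extremal frequencies generated by a trigonometric polynomial in their work on the Bardos--Tartar conjecture. We know of no earlier lower bound that applies to all solutions outside an explicit list. The aim of this paper is to prove one.

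We consider, on $\T^3=(\R/2\pi\Z)^3$ and with $\nu\ge0$, the equations
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+B(u)=0,\qquad \nabla\cdot u=0,\qquad B(u):=\mathbb{P}\,\nabla\cdot(u\otimes u),
\end{equation}
where $\mathbb P$ is the Helmholtz projection. We write $e_k=e^{ik\cdot x}$ and $f=\sum_kf_ke_k$. A \emph{flow} on a bounded open interval $I$ is a real-valued, mean-zero distributional solution $u\in L^\infty(I;L^2(\T^3))$ of \eqref{NS}. (A nonzero mean can be removed by a Galilean transformation.) The coefficients $u_k(t)$ are Lipschitz, so $u(t)$ is defined for every $t$. The energy above wavenumber $N$ is
\[ E_N(t):=\sum_{|k|>N}|u_k(t)|^2 .\]

\begin{defn}\label{def:deg}
A flow is \emph{degenerate} if $\partial_tu=\nu\Delta u$ and one of the following holds.
\begin{enumerate}
\item[(i)] The Fourier support of $u$ lies on a line through the origin.
\item[(ii)] The Fourier support lies in a plane through the origin, with unit normal $n$, and either
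\begin{enumerate}
\item[(a)] $u$ is everywhere parallel to $n$, or
\item[(b)] $u=n\times\nabla\psi+Q(\psi)\,n$, where $\psi(t)$ is an eigenfunction of $\Delta$, and $Q:\R\to\R$ is a Borel function if $\nu=0$ and a linear function if $\nu>0$.
\end{enumerate}
\item[(iii)] $u$ is a Beltrami flow: $\curl u=\lambda u$ with a constant $\lambda$.
\end{enumerate}
\end{defn}

For these flows $B(u)=0$, so a degenerate Euler flow is stationary. In the periodic setting the result of Kishimoto and Yoneda implies the following.

\begin{thm}[{\cite[Theorems 1.4 and 5.1]{KY}}]\label{thm:KY}
If $E_N\equiv0$ on $I$ for some $N$, then $u$ is degenerate.
\end{thm}

Our main result is:

\begin{thm}\label{thm:main}
Let $\nu\ge0$ and $\gamma>6$, and let $u$ be a flow on $I$. Then either $u$ is degenerate, or
\begin{equation}\label{main}
\int_IE_N(t)\,dt\ \ge\ \exp(-N^\gamma)\qquad\text{for all sufficiently large $N$.}
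\end{equation}
\end{thm}

For solutions that are analytic in time, such as strong Navier--Stokes solutions \cite{FT}, the time integral can be removed.

\begin{cor}\label{cor:ae}
Let $\gamma>6$, and let $u$ be a nondegenerate flow which is real analytic as a map $I\to L^2$. Then for almost every $t\in I$ we have $E_N(t)\ge\exp(-N^\gamma)$ for all sufficiently large $N$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:main} is also a Liouville theorem: an Euler flow with $|u_k(t)|\le C\exp(-|k|^7)$ on some time interval is stationary there, and has one of the forms in Definition~\ref{def:deg}. It also shows that the cascade cannot skip a long range of scales. If $u$ is nondegenerate and $E_N\le Ce^{-N/C}$, then every band $N<|k|\le N^7$ with large $N$ contains energy.
\end{rem}

\begin{rem}
For genuinely three-dimensional flows, \eqref{main} holds uniformly in the solution and in the viscosity (Theorem~\ref{thm:forced}). This applies, for example, to all Leray--Hopf solutions with $0<\nu\le1$ that start from the Taylor--Green vortex.
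\end{rem}

\begin{rem}
The number $6$ comes from a counting argument, and we do not expect it to be optimal. The theorem is false for $\gamma=1$. Indeed, the shear flow $(\sin x_2,\,0,\,\sin(x_1-t\sin x_2))$ (see \cite{BT}) is a nonstationary Euler flow with $E_N\le\exp(-2N\log N+CN)$. The range $1<\gamma\le6$ remains open. Also, \cite{KY} allows arbitrary real frequencies, whereas our estimates use the lattice.
\end{rem}

The proof of Theorem~\ref{thm:KY} starts from the convex hull of the Fourier support, where interactions along an edge cannot cancel. A general flow has no outermost modes, and those of a truncation may be much smaller than the truncation error. We proceed as follows.

\begin{itemize}
\item[Step 1:] We reduce to a trigonometric polynomial $v$ for which $B(v)$ is, mode by mode, not much larger than $v$. After $v_k$ is multiplied by $e^{k\cdot y}$, with $y\in\R^3$ large, the field solves the stationary Euler equations with a very small relative error.
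\item[Step 2:] Let $e^{R(y)}$ be the size of the largest weighted mode. Along most plane sections of most level surfaces of $R$, the modes of nearly maximal size are collinear. The interaction of collinear modes can be analyzed with losses that are only polynomial in $N$.
\item[Step 3:] Let $e^{W(y)}$ be the size of the largest weighted mode whose curl eigenvalue differs from that of the largest mode. If $k$ and $k'$ are the frequencies of these two modes, then for most $y$ we find $k'=mk$ with $m=1$ or $m\ge2$.
\item[Step 4:] The Gauss--Bonnet theorem excludes $m=1$. Hence $W$ grows about twice as fast as $R$, which is incompatible with $W\le R$.
\end{itemize}

Several ideas are borrowed. The rotation relating two non-interacting modes, and its combination with the Gauss--Bonnet theorem, are due to \cite{KY}. Our treatment of the vertical component of a planar flow (Lemma~\ref{lem:circle}) is a quantitative version of theirs. The function $R$ is the logarithm of the maximal term of Wiman--Valiron theory \cite{H}, and its polyhedral structure is familiar from the theory of amoebas \cite{FPT}. The Euler equations at large imaginary distance were studied, for short times, in \cite{FMB}.

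Section~\ref{sec:line} treats collinear modes and Section~\ref{sec:lead} contains Steps 1--3. We prove Theorem~\ref{thm:main} for planar flows in Section~\ref{sec:2D} and for the others in Section~\ref{sec:3D}. Section~\ref{sec:forced} gives the uniform version, with forcing and rotation.

\section{Interaction among collinear modes}\label{sec:line}

From now on $N$ is a large integer, $\kappa>0$ is fixed, and
\[ T:=N^\kappa,\qquad \ep:=e^{-T},\qquad \delta:=\ep^{1/20}.\]
We write $X\lesssim Y$, or $X=O_*(Y)$, if $|X|\le N^CY$, where $C$ is independent of $N$ and of the points, lines and modes under consideration. Thus a quantity which is $O_*(\delta)$ is smaller than any negative power of $N$. The symbols $O$ and $o$ have their usual meaning. For a trigonometric polynomial we put $\|f\|=\sum_k|f_k|$. In this section trigonometric polynomials may be complex-valued, and the given ones have frequencies of length at most $3N$.

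A vector $v_k\in\C^3$ with $k\cdot v_k=0$ has an orthogonal decomposition into \emph{helical components},
\[ v_k=v_k^++v_k^-,\qquad ik\times v_k^\pm=\pm|k|\,v_k^\pm .\]
For linearly independent $k,l$, let $\cR_{k\to l}$ be the rotation about $k\times l$ which takes $k/|k|$ to $l/|l|$, and let $\cR_{k\to k}$ be the identity. It maps helical vectors at $k$ to helical vectors of the same sign at $l$.

Suppose that all frequencies lie in a plane through the origin with unit normal $n$. Put $\{f,g\}=(n\times\nabla f)\cdot\nabla g$, so that
\begin{equation}\label{bracket}
\{e_k,e_l\}=-\,n\cdot(k\times l)\,e_{k+l}.
\end{equation}
Mean-zero divergence-free fields then have the form $v=n\times\nabla\psi+\theta n$ and $w=n\times\nabla\chi+\zeta n$. With $[v,w]:=v\cdot\nabla w-w\cdot\nabla v$ we have
\begin{equation}\label{planar}
\begin{gathered}
n\cdot\curl B(v)=\{\psi,\Delta\psi\},\qquad n\cdot B(v)=\{\psi,\theta\},\\
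[v,w]=n\times\nabla\{\psi,\chi\}+\big(\{\psi,\zeta\}-\{\chi,\theta\}\big)n .
\end{gathered}
\end{equation}

In the rest of this section, $\ell$ is a line which misses the origin and contains two points of $\Z^3$ of length at most $3N$, and $n$ is a unit normal to the plane spanned by $\ell$.

\begin{lem}\label{lem:nonlinear}
Let $\psi$ have frequencies on $\ell$, and let $\|\{\psi,\Delta\psi\}\|\lesssim\eta\|\psi\|^2$ with $\eta=\delta^{16}$. Then, up to an error $O_*(\delta^2\|\psi\|)$, $\psi$ consists of one mode or of two modes whose frequencies have equal length.
\end{lem}

\begin{proof}
In suitable orthonormal coordinates $\psi=e^{ihx_2}g(x_1)$, where $h=\operatorname{dist}(0,\ell)\ge1/(6N)$ and $g$ has a period of length at most $12\pi N$. For $g$, and for the differential polynomials in $g$ below, the supremum norm and $\|\cdot\|$ are therefore comparable up to a power of $N$, and a derivative costs a power of $N$. Normalize $\max|g|=1$. The hypothesis says that
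\[ r:=gg'''-g'g''=O_*(\eta).\]
The function $E:=(g')^2-gg''$ satisfies $E'=-r$, so $E=E_0+O_*(\eta)$ with a constant $E_0$.

Suppose first that $|E_0|\le\eta^{1/8}$. At a maximum point of $|g|$ we have $g'/g=i\xi$ with $\xi$ real. Since $(g'/g)'=-E/g^2$, we have $g'/g=i\xi+O_*(\eta^{1/8})$ as long as $|g|\ge1/2$, within one period of that point. This gives $|g|=1+O_*(\eta^{1/8})$, so both estimates hold on the whole period. Hence $g''+\xi^2g=O_*(\eta^{1/8})$.

Suppose next that $|E_0|>\eta^{1/8}$. Put $H=(g'')^2-g'g'''$ and $S=H'=g''g'''-g'g''''$. Direct calculation gives
\begin{gather*}
gS=g''r-g'r',\qquad (g'S)^2=g'S\,(gS)'-g'S'\,(gS),\\
ES=g'(g'S)-g''(gS),\qquad Eg''+Hg=-g'r .
\end{gather*}
The first three identities give in turn $gS=O_*(\eta)$, $g'S=O_*(\eta^{1/2})$ and $S=O_*(\eta^{3/8})$. So $H=H_0+O_*(\eta^{3/8})$ with a constant $H_0$, and the last identity gives $g''+(H_0/E_0)g=O_*(\eta^{1/4})$.

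In both cases $\|\Delta\psi+\mu\psi\|\lesssim\delta^2\|\psi\|$ for some $\mu\in\C$. At most one integer lies at distance less than $1/2$ from $\mu$, and $\ell$ meets a sphere in at most two points. The lemma follows.
\end{proof}

\begin{lem}\label{lem:linear}
Let $k\ne l$ be points of $\ell\cap\Z^3$ of length at most $3N$, and let $\phi=e_k+\alpha e_l$ with $|\alpha|\le1+1/N$. Let $\chi$ have frequencies on the line $m\ell$, where $0<m<2$, and put $\Lambda=\|\{\phi,\chi\}\|$. Then:
\begin{enumerate}
\item[(a)] $\|\chi\|\lesssim|\chi_{mk}|+\Lambda$, where $\chi_{mk}=0$ if $mk\notin\Z^3$.
\item[(b)] If $m=1$, then $\|\chi-\chi_k\phi\|\lesssim\Lambda$.
\item[(c)] If $m\ne1$ and $|\alpha|\ge1-1/(2N)$, then $\|\chi\|\lesssim\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_s$ be the coefficient of $\chi$ at $(m-s)k+sl$, for those $s$ for which this is a lattice point. It vanishes unless $|s|\le9N$. Taking the cross product with $k$ shows that $s=0$ or $|s|\ge1/(9N^2)$. By \eqref{bracket}, the coefficient of $\{\phi,\chi\}$ at $(m+1-s)k+sl$ is
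\begin{equation}\label{rec}
-\,n\cdot(k\times l)\,\big(s\,x_s-\alpha(m+1-s)\,x_{s-1}\big).
\end{equation}
Hence, for $s\neq0$,
\[ |x_s|\le\Big(1+\frac1N\Big)\Big(1+\frac3{|s|}\Big)|x_{s-1}|+9N^2\Lambda .\]
The product of the factors in front of $|x_{s-1}|$, over all $0<|s|\le9N$ in one class modulo $1$, is $O_*(1)$. Iterating from the left, we get $|x_s|\lesssim\Lambda$ for $s\notin\Z$, and $|x_s|\lesssim|x_0|+\Lambda$ for $s\in\Z$. This proves (a), and (b) is (a) applied to $\chi-\chi_k\phi$. In case (c) we may also exchange $k$ and $l$, which gives $|x_s|\lesssim\Lambda$ for $m-s\notin\Z$. Since $m\notin\Z$, every $s$ is covered.
\end{proof}

The next proposition replaces the two-mode criterion \cite[Proposition 2.2]{KY}. It allows any number of collinear modes, and it also describes the fields that almost commute with $v$.

\begin{prop}\label{prop:line}
Let $v$ and $w$ be divergence-free, with frequencies on $\ell$ and $m\ell$ respectively, where $0<m<2$. Assume that
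\[ \|v\|+\|w\|\lesssim1,\qquad \|B(v)\|+\|[v,w]\|\lesssim\ep ,\]
and that $v_k^\sigma$ is a helical component of $v$ of largest modulus, with $|v_k^\sigma|=1$. Then one of the following holds.
\begin{enumerate}
\item[(V)] $\|n\times v\|\lesssim\delta$.
\item[(E)] There are a lattice point $l\ne k$ on $\ell$ and a number $\alpha$, with $|\alpha|\le1+O_*(\delta)$ and with $|l|=|k|$ unless $\alpha=0$, such that
\[ v=v_ke_k+\alpha(\cR_{k\to l}v_k)e_l+O_*(\delta),\qquad \|w\|\lesssim|w_{mk}|+\delta .\]
If $m=1$, then $w=w_ke_k+\alpha(\cR_{k\to l}w_k)e_l+O_*(\delta)$. If $m\ne1$ and $|\alpha|\ge1-1/(2N)$, then $\|w\|\lesssim\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of \eqref{planar}. If $\|\psi\|\le\delta$, then (V) holds. Otherwise Lemma~\ref{lem:nonlinear} applies and gives
\[ \psi=p\big(\phi+O_*(\delta^2)\big),\qquad \phi=e_{k_1}+\alpha e_{k_2},\qquad \delta\lesssim|p|\lesssim1 ,\]
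where $|\alpha|\le1$, and $|k_1|=|k_2|$ unless $\alpha=0$. Then $\{\phi,\theta\}=O_*(\delta^2)$, so $\theta=\theta_{k_1}\phi+O_*(\delta^2)$ by Lemma~\ref{lem:linear}(b). Hence
\[ v=v_{k_1}e_{k_1}+\alpha(\cR_{k_1\to k_2}v_{k_1})e_{k_2}+O_*(\delta^2).\]
It follows that $k\in\{k_1,k_2\}$. If $k=k_2$, the maximality of $v_k^\sigma$ gives $|\alpha|\ge1-O_*(\delta^2)$, and we exchange $k_1$ and $k_2$, replacing $\alpha$ by $1/\alpha$. So we may assume $k_1=k$, and we put $l=k_2$. The formula for $[v,w]$ now gives first $\{\phi,\chi\}=O_*(\delta^2)$ and then $\{\phi,\zeta\}=O_*(\delta)$. The assertions about $w$ follow from Lemma~\ref{lem:linear}, applied to $\chi$ and to $\zeta$.
\end{proof}

\section{Selection of the leading modes}\label{sec:lead}

We first eliminate the time variable. Fix $\beta$ with $6<\beta<\gamma$, and put $\kappa=(\beta-6)/3$. Let $P_N$ be the projection onto the frequencies $|k|\le N$.

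\begin{defn}
Let $v^N=P_Nv^N$ be real, mean-zero, divergence-free fields, indexed by an infinite set of integers $N$. The sequence is \emph{almost stationary, with limit $v^\infty$}, if it is bounded in $L^2$, if $v^N_k\to v^\infty_k$ for each $k$, and if
\begin{equation}\label{static}
|B(v^N)_k|\lesssim|v^N_k|+\exp(-N^\beta)\qquad\text{for all $k\in\Z^3$.}
\end{equation}
\end{defn}

\begin{lem}\label{lem:time}
Let $u$ be a flow and $J=[t_0,t_1]\subset I$, and assume that $\int_JE_N\,dt\le\exp(-N^\gamma)$ for infinitely many $N$. For these $N$, let $U=U^N$ solve the Galerkin system
\[ \partial_tU-\nu\Delta U+P_NB(U)=0,\qquad U(t_0)=P_Nu(t_0).\]
Then, for large $N$,
\begin{equation}\label{galerkin}
\|U-P_Nu\|+\|\partial_tU-\nu\Delta U+B(U)\|\le\exp(-N^\beta)\qquad\text{on $J$.}
\end{equation}
Moreover, there are $t_N\in[t_0,t_0+N^{-4}]$ such that $U^N(t_N)$ is almost stationary with limit $u(t_0)$.
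\end{lem}

\begin{proof}
Put $\eta=\exp(-N^\gamma/2)$. The energy inequality bounds $U$ in $L^2$, so $|B(u)_k-B(U)_k|\le C|k|\,\|u-U\|_{L^2}$. By Duhamel's formula and Gronwall's inequality, $\|U-P_Nu\|\le e^{CN^3}\eta$ on $J$.

Let $N<|k|\le2N$ and $t\in J$. Test the equation for $u_k$ against a bump function of integral one, supported in a subinterval of $J$ of length $h$ that contains $t$. Since $\partial_tB(U)_k=O_*(1)$, we obtain
\[ |B(U)_k(t)|\le N^Ch+e^{CN^3}\eta\,h^{-2}.\]
The choice $h=\eta^{1/3}$ proves \eqref{galerkin}. It also proves \eqref{static} for $|k|>N$, at every time.

The Galerkin vector field is polynomial, and it is $O(N^{5/2})$ on bounded sets of complex $L^2$. So $U$ extends to a bounded holomorphic function on $|t-t_0|<N^{-3}$. On $[t_0,t_0+N^{-4}]$, its Taylor polynomial of degree $d=\lceil N^\gamma\rceil$ approximates it in $C^1$ within $\exp(-N^\gamma)$. The nonzero scalar components $p$ of this polynomial have $O(N^3d)$ complex zeros altogether. Choose $t_N$ in the interval at distance at least $N^{-C}$ from all of them. Then $|p'(t_N)|\le dN^C|p(t_N)|$ for every component, so $|\partial_tU_k(t_N)|\lesssim|U_k(t_N)|+\exp(-N^\gamma)$. The Galerkin equation gives \eqref{static} for $|k|\le N$. Finally, $\|U(t_N)-U(t_0)\|_{L^2}=O(N^{-3/2})$.
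\end{proof}

In the rest of this section, $v=v^N$ is an almost stationary sequence, in one of two settings:
\begin{itemize}
\item[(2D)] $Y$ is a plane through the origin containing the frequencies and the values of every $v^N$, and $D=-\Delta$.
\item[(3D)] $Y=\R^3$ and $D=\curl$.
\end{itemize}
In both settings $[v,Dv]=DB(v)$. We make the following assumption, which will be refuted in Sections~\ref{sec:2D} and~\ref{sec:3D}:
\begin{equation}\label{absurd}
\text{the Fourier support of $v^\infty$ spans $Y$, and $v^\infty$ is not an eigenfield of $D$.}
\end{equation}

A \emph{mode} is a pair $j=(k,\sigma)$ with $v_k^\sigma\ne0$. It has frequency $k_j=k$, and eigenvalue $\lambda_j=|k|^2$ in (2D) or $\lambda_j=\sigma|k|$ in (3D). Distinct eigenvalues differ by at least $1/(2N)$. For $y\in Y$ define
\begin{gather*}
s_j(y)=\log|v_k^\sigma|+k\cdot y,\qquad R(y)=\max_js_j(y),\\
F(y)=\max_{\lambda_i\ne\lambda_j}\big(s_i(y)+s_j(y)\big),\qquad W=F-R .
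\end{gather*}
A mode $i$ is \emph{leading} at $y$ if $s_i(y)=R(y)$. In any pair with distinct eigenvalues, one member has an eigenvalue different from $\lambda_i$. So for every leading mode $i$,
\[ W(y)=\max_{\lambda_j\ne\lambda_i}s_j(y)\le R(y).\]
The functions $R$ and $F$ are convex, with Lipschitz constants $N$ and $2N$. Since $v$ is real, the modes $(\pm k,\sigma)$ have the same modulus and eigenvalue, and $R$ is even. By \eqref{absurd},
\begin{equation}\label{RW}
\frac{|y|}C-C\le R(y)\le N|y|+C,\qquad W(y)\ge\min\big(|k^{(1)}\cdot y|,|k^{(2)}\cdot y|\big)-C ,
\end{equation}
where $k^{(1)},k^{(2)}$ are the frequencies of two fixed modes of $v^\infty$ with distinct eigenvalues.

We work at the \emph{levels} $c\in[c_0,4c_0]$, where
\[ c_0:=N^{5+2\kappa}.\]
The set $K_c=\{y\in Y:R(y)\le c\}$ is a centrally symmetric convex polytope. It contains the ball of radius $c_0/(2N)$ about the origin, and has diameter $O(c_0)$. A \emph{section} at level $c$ is the curve $\partial K_c$ in (2D). In (3D) it is the intersection of $\partial K_c$ with a plane that meets the interior of $K_c$. A section is a closed convex polygon, whose length and number of sides are $O_*(1)$.

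Let $y\in\partial K_c$, and let $(k,\sigma)$ be a leading mode at $y$, with eigenvalue $\lambda$. Put
\[ v^y=e^{-R(y)}\sum_lv_l\,e^{l\cdot y}e_l,\qquad w^y=e^{R(y)-W(y)}(D-\lambda)v^y .\]
Multiplying the coefficients by $e^{l\cdot y}$ is a complex translation, so it commutes with products and with Fourier multipliers. Since $N|y|=O(N^{6+2\kappa})=o(N^\beta)$, we deduce from \eqref{static} that
\begin{equation}\label{normalized}
\|v^y\|\lesssim1,\quad 1\lesssim\|w^y\|\lesssim1,\quad \|B(v^y)\|\lesssim e^{-R(y)},\quad \|[v^y,w^y]\|\lesssim e^{-W(y)} .
\end{equation}
Up to $O_*(\ep)$, the fields $v^y$ and $w^y$ have their frequencies in the sets
\[ A=\{k_j: s_j(y)\ge R(y)-T\},\qquad A'=\{k_j:\lambda_j\ne\lambda,\ s_j(y)\ge W(y)-T\}.\]

\begin{defn}
The point $y$ is \emph{simple} if, for every leading mode, $A$ and $A'$ are single points. We then write $A=\{k\}$ and $A'=\{k'\}$. The point is \emph{regular} if, for every leading mode $(k,\sigma)$, the set $A+A'$ lies on a line, and neither $A$ nor $A'$ contains two points of $\R k$. A section is regular if all its points are.
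\end{defn}

\begin{rem}\label{rem:apply}
Suppose that $y$ is regular, that $W(y)\ge T$, and that $mk\in A'$ for some $0<m<2$. Then $A\subset\ell$ and $A'\subset m\ell$ for a line $\ell\subset Y$ through $k$ of the kind considered in Section~\ref{sec:line}. Its direction is a nonzero difference of two points of $A$ or of $A'$; if there is none, take any short lattice vector of $Y$ not parallel to $k$. By \eqref{normalized}, Proposition~\ref{prop:line} applies to the parts of $v^y$ and $w^y$ on these lines. Its conclusions therefore hold for $v^y$ and $w^y$.
\end{rem}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(a)] The points that are not simple are covered by $O(N^3)$ slabs of width $O(T)$.
\item[(b)] There are $O(N^3)$ affine subspaces of codimension two in $Y$, and a set of levels of measure $o(c_0)$, such that every non-regular point lies within $O(NT)$ of one of the subspaces or at one of these levels.
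\end{enumerate}
\end{lem}

\begin{proof}
The function $G=R+F$ is the maximum of the affine functions $s_{i'}+s_i+s_j$ with $\lambda_i\ne\lambda_j$. We call these its pieces. Their slopes are integer vectors of length at most $3N$. Every point of $k+A+A'$ is the slope of a piece which is at least $G(y)-2T$ at $y$.

If $A+A'$ is not collinear, there are three such pieces with non-collinear slopes. Let $\xi$ be the sum of these slopes; it takes $O(N^3)$ values. For each $\xi$, consider all triples of pieces with non-collinear slopes adding up to $\xi$. Their sums differ by constants. Fix a triple $g_1,g_2,g_3$ with the largest sum. At our point $y$ we have $g_1+g_2+g_3\ge3G-6T$ and $g_a\le G$, so
\[ |g_1-g_2|\le6T,\qquad|g_1-g_3|\le6T .\]
The slopes of these two differences have length at most $6N$, and their cross product has length at least $1$. So $y$ lies within $O(NT)$ of $\{g_1=g_2=g_3\}$. The same argument, with pairs of pieces of distinct slopes, proves (a).

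Suppose finally that $A$ or $A'$ contains two points $k_j=mk$ and $k_{j'}=m'k$, where $i=(k,\sigma)$ is leading. Then $|m-m'|\ge1/N$ and $|s_j(y)-s_{j'}(y)|\le T$. This confines $k\cdot y$, and hence $R(y)=s_i(y)$, to an interval of length $2NT$ determined by $(i,j,j')$. The number of triples of modes on a common line through the origin is at most
\[ \sum_{l\in\Z^3,\ 0<|l|\le N}(4N/|l|)^3=O(N^3\log N).\]
The total length of the intervals is thus $O(N^4T\log N)=o(c_0)$.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $y$ be a simple point on a regular section, with $W(y)\ge T$. Then $k'=mk$, where $m=1$ or $m\ge2$.
\end{lem}

\begin{proof}
Assume $k'\ne k$. Let $(k,\sigma)$ be leading, and put $a=v^y_k$ and $b=w^y_{k'}$. In (2D), $a$ is a multiple of the unit vector of $Y$ perpendicular to $k$, and $|a|\ge1$. In (3D), $a$ is within $\ep$ of a helical unit vector, because $k\notin A'$. In both cases $|a\cdot k'|\ge1/(2N)$ unless $k\times k'=0$.

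By \eqref{normalized}, $(a\cdot k')b-(b\cdot k)a=O_*(\ep)$. The dot product with $k$ gives $(a\cdot k')(b\cdot k)=O_*(\ep)$, and therefore $(a\cdot k')^2b=O_*(\ep)$. Since $1\lesssim|b|$, we conclude that $k'=mk$. The coefficients of $v$ are bounded and $R(y)\ge W(y)\ge T$, so $k\cdot y$ and $k'\cdot y$ are positive. Hence $m>0$.

Suppose that $m<2$. Let $z$ move from $y$ to an endpoint of the side of the section containing $y$. On this side $k\cdot z$ is constant and $(k,\sigma)$ remains leading. The functions $s_j$ with $k_j=mk$ are also constant there, so $W(z)\ge W(y)$. As long as $W(z)\le W(y)+T$, Remark~\ref{rem:apply} applies at $z$. Alternative (V) is impossible, since $v_k^z=a$ and $|n\times a|\ge1/2$. Alternative (E) gives
\[ 1\lesssim|w^z_{mk}|\lesssim e^{W(y)-W(z)},\]
that is, $W(z)\le W(y)+C\log N$. By continuity, (E) holds all the way to the endpoint.

At the endpoint, a mode with a frequency other than $k$ is also leading. This frequency must be the point $l$ of (E), and $|\alpha|\ge1-O_*(\delta)$. As $m\ne1$, we get $\|w^z\|\lesssim\delta$, contrary to \eqref{normalized}.
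\end{proof}

Fix a unit vector $\tau\in Y$ orthogonal to neither $k^{(1)}$ nor $k^{(2)}$. Let $y_0$ be uniformly distributed in the ball of $Y$ with center $0$ and radius
\[ r_0:=\eta_0c_0/N,\]
where $\eta_0\le10^{-3}$ is a small constant. Then $R(y_0)<c_0/2$. So for each level $c$ there is exactly one point $y(c)=y_0+t\tau$ on $\partial K_c$ with $t>0$, and $c_0/(2N)\le t\le Cc_0$. If $\eta_0$ is small enough, \eqref{RW} gives
\begin{equation}\label{Wlarge}
W(y(c))\ge2T\qquad\text{for all levels $c$.}
\end{equation}

\begin{prop}\label{prop:select}
With probability $1-o(1)$ there is a set of levels $c$, of measure at least $c_0/4$, with the following property. The point $y(c)$ is simple, and if it lies on a regular section, then $k'=k$ at $y(c)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}(a), for each $t$ the probability that $y_0+t\tau$ is one of the points $y(c)$ and is not simple is $O(N^3T/r_0)$. Since $dc\le N\,dt$, the levels at which $y(c)$ is not simple have expected measure $O(Nc_0\cdot N^3T/r_0)=O(N^{-\kappa}c_0)$. With probability $1-o(1)$ their measure is $o(c_0)$.

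We have $F(y_0)\le2R(y_0)<c_0\le F(y(c_0))$. By convexity, the piecewise affine function $c\mapsto F(y(c))$ is increasing. Its values lie in $[0,8c_0]$. At a simple point $\nabla R=k$ and $\nabla F=k+k'$. If $k'=mk$ with $m\ge2$, the derivative of $F(y(c))$ is therefore $1+m\ge3$. This can happen only on a set of levels of measure at most $8c_0/3$, out of $3c_0$. Now apply Lemma~\ref{lem:ratio} at the remaining simple points.
\end{proof}

\section{Rigidity in the planar case}\label{sec:2D}

\begin{prop}\label{prop:2D}
In the setting {\rm(2D)}, the Fourier support of $v^\infty$ lies on a line through the origin or on a circle centered at the origin.
\end{prop}

\begin{proof}
Otherwise \eqref{absurd} holds. The subspaces in Lemma~\ref{lem:count}(b) are points, and $R$ is $N$-Lipschitz. So the section $\partial K_c$ is regular outside a set of levels of measure $O(N^5T)+o(c_0)=o(c_0)$. Proposition~\ref{prop:select} gives a simple point with $k'=k$. This is impossible, since $|k'|^2\ne|k|^2$ by the definition of $A'$.
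\end{proof}

In the rest of this section, $u$, $J$ and $U$ are as in Lemma~\ref{lem:time}, and the Fourier support of $u(t_0)$ spans a plane $Y$ with unit normal $n$. We show that $u$ is degenerate on $J$.

The frequencies of $U(t)$ stay in $Y$, and by \eqref{galerkin} so do those of $u(t)$. Write $u=n\times\nabla\psi+\theta n$. The horizontal part $n\times\nabla\psi$ solves \eqref{NS} on $J$ and satisfies the hypothesis of Lemma~\ref{lem:time}. By Proposition~\ref{prop:2D}, the Fourier support of $\psi(t_0)$ lies on a line or on a circle. The horizontal part of $U$ is then a solution of the heat equation, and hence so is $\psi$. If $\psi=0$, then $B(u)=0$ and we are in case (ii)(a) of Definition~\ref{def:deg}. Two cases remain.

\begin{lem}
It is impossible that $\psi(t_0)\ne0$ has its Fourier support on a line through the origin.
\end{lem}

\begin{proof}
Let the line be $\R k_0$, with $k_0\in\Z^3$ primitive. Choose $k_1\notin\R k_0$ with $\theta_{k_1}(t_0)\ne0$. Write $U^N(t_N)=n\times\nabla\psi^N+\theta^Nn$, and consider the Laurent polynomials
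\[ f(z)=\sum_jj\,\psi^N_{jk_0}z^j,\qquad g(z)=\sum_j\theta^N_{k_1+jk_0}z^j .\]
The coefficients of $\{\psi^N,\theta^N\}$ on $k_1+\Z k_0$ are those of $-n\cdot(k_0\times k_1)fg$. Let $|\cdot|_N$ be the $\ell^1$ norm of the coefficients, with weight $e^{jN^2}$ on the $j$-th one. By \eqref{static},
\[ |fg|_N\lesssim|g|_N+\exp(CN^3-N^\beta).\]
Polynomials $p,q$ satisfy $\|p\|_{\ell^1}\|q\|_{\ell^1}\le2^{\deg p+\deg q}\|pq\|_{\ell^1}$ (see \cite{M}). After rescaling $z$, this gives $|f|_N|g|_N\le C^N|fg|_N$. Since $\psi(t_0)$ is real and nonzero, $|f|_N\ge e^{N^2}/C$. Therefore $|g|_N\le\exp(CN^3-N^\beta)$. This contradicts $\theta^N_{k_1}\to\theta_{k_1}(t_0)\ne0$.
\end{proof}

The next proof follows \cite[Sections 3 and 5]{KY}, keeping track of the errors.

\begin{lem}\label{lem:circle}
If the Fourier support of $\psi(t_0)$ spans $Y$ and lies on the circle of radius $\lambda$, then $u$ is of type {\rm(ii)(b)} on $J$.
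\end{lem}

\begin{proof}
In this proof we write $\psi$ for $\psi(t_0)$, and put $a(t)=e^{-\nu\lambda^2(t-t_0)}$. We discard zero modes throughout. For a time-dependent trigonometric polynomial $f$, let $[f]_r$ be the supremum of $\|\int_Jf\varphi\,dt\|$ over test functions $\varphi$ in the interior of $J$ with $|\varphi^{(i)}|\le1$ for $i\le r$. We write $f\approx0$ if
\[ [f]_r\le\exp(rN^2-N^\beta),\]
where $r$ starts at $1$ and increases during the proof. As long as $r=O(N)$, each of the following operations raises $r$ by at most one: differentiating in $t$, multiplying by $a^{\pm1}$, adding $O(N)$ terms, and applying a linear map of norm $N^{O(N)}$ to the coefficients. We shall perform $O(N)$ such operations. By \eqref{galerkin}, $\Theta=n\cdot U$ satisfies
\begin{equation}\label{scalar}
a\{\psi,\Theta\}\approx(\nu\Delta-\partial_t)\Theta .
\end{equation}

Let $k_1,\dots,k_p$ be the frequencies of $\psi$ in cyclic order, with $d_j:=n\cdot(k_j\times k_{j+1})>0$. Put $Z_j=\psi_{k_j}e_{k_j}$, and let $\Pi$ be the polygon with vertices $k_j$. A nonzero lattice point of $Y$ lies on $q\,\partial\Pi$ for a rational $q>0$ of bounded denominator. Let $g^{[q]}$ be the part of $g$ with frequencies on $q\,\partial\Pi$.

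\emph{Claim.} Let $g$ have frequencies in $q\Pi$, where $0<q=O(N)$, and let $\{\psi,g\}^{[q+1]}\approx0$. Then $g^{[q]}\approx0$ if $q\notin\Z$. If $q\in\Z$, then $g^{[q]}\approx b(t)(\psi^q)^{[q]}$ for some function $b$.

Indeed, only $Z_j+Z_{j+1}$ and the part of $g$ on the side $q[k_j,k_{j+1}]$ contribute to the side $(q+1)[k_j,k_{j+1}]$. Let $x_s$ be the coefficient of $g$ at $(q-s)k_j+sk_{j+1}$, and let $\alpha=\psi_{k_{j+1}}/\psi_{k_j}$. Formula \eqref{rec}, with $m=q$, gives $sx_s\approx\alpha(q+1-s)x_{s-1}$. So $x_s\approx0$ for $s\notin\Z$, and $x_s\approx\binom qs\alpha^sx_0$ for integers $0\le s\le q$. The coefficient $x_q$ of one side is the coefficient $x_0$ of the next. The claim follows.

Now let $\Theta$ be any solution of \eqref{scalar} with frequencies in $q\Pi$. The claim applies to it. If $q\notin\Z$, we delete $\Theta^{[q]}$. If $q\in\Z$, we subtract $b\psi^q$, which does not change $\{\psi,\Theta\}$. We then apply the claim at the non-integer values between $q$ and $q-1$, in decreasing order. This gives $\Theta\approx b\psi^q+h$, where $h$ has frequencies in $(q-1)\Pi$, and
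\begin{equation}\label{shell}
a\{\psi,h\}^{[q]}\approx\big(\nu b\,\Delta\psi^q-b'\psi^q\big)^{[q]} .
\end{equation}
At the vertex $qk_1$ the left side vanishes, so $b'+\nu q^2\lambda^2b\approx0$. If $\nu=0$ or $q=1$, this says that $b\psi^q$ satisfies \eqref{scalar}.

If $\nu>0$ and $q\ge2$, we show that $b\approx0$. For integers $0\le s\le q-1$, write the corresponding mode of $h$ on the side $(q-1)[k_j,k_{j+1}]$ as $h_{j,s}\binom{q-1}sZ_j^{q-1-s}Z_{j+1}^s$. We have
\[ |(q-s)k_j+sk_{j+1}|^2=q^2\lambda^2-s(q-s)|k_j-k_{j+1}|^2 .\]
Comparing the coefficients of $Z_j^{q-s}Z_{j+1}^s$ in \eqref{shell} therefore gives
\[ a\,(h_{j,s-1}-h_{j,s})\approx\nu q\,b\,|k_j-k_{j+1}|^2/d_j,\qquad1\le s\le q-1 .\]
Since $h_{j,q-1}=h_{j+1,0}$, the left sides add up to zero. The factors of $b$ on the right are positive, so $b\approx0$.

In every case $h$ satisfies \eqref{scalar}, and we continue with $h$. After $O(N)$ steps we obtain $n\cdot U\approx\sum_qb_q(t)\psi^q$, where only $q=1$ occurs if $\nu>0$. Let $\varphi$ be a test function with $|\varphi^{(i)}|\le C^{i+1}(i!)^2$ for all $i$; such functions are dense in $L^1(J)$. Letting $N\to\infty$, we see that $\int_J\theta\varphi\,dt$ lies in the $L^2$-closure of the polynomials in $\psi$, and is a multiple of $\psi$ if $\nu>0$. The same is then true of each $\theta(t)$. Hence $\{\psi,\theta\}=0$, so $\theta$ solves the heat equation and has the form required in (ii)(b).
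\end{proof}

\section{Rigidity in the 3D case}\label{sec:3D}

\begin{thm}\label{thm:3D}
If the Fourier support of the limit of an almost stationary sequence spans $\R^3$, then this limit is an eigenfield of the curl.
\end{thm}

We assume \eqref{absurd} in the setting (3D), and derive a contradiction. We begin by showing that most sections are regular.

\begin{lem}\label{lem:sections}
Let $\omega$ be a unit vector and $L$ an interval with $|L|\ge r_0$. The set of $(s,c)\in L\times[c_0,4c_0]$ for which $\partial K_c\cap\{\omega\cdot y=s\}$ contains a non-regular point has measure $o(|L|c_0)$, uniformly in $\omega$ and $L$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:count}(b), where the subspaces are now lines. Consider the map $y\mapsto(\omega\cdot y/|L|,\,R(y)/c_0)$. Along a line its first component is affine and its second is convex. So the image of the line consists of at most two arcs, each monotone in both coordinates. Each arc meets a rectangle of size $O(1)$, with sides parallel to the axes, in a connected set of length $O(1)$. The $O(NT)$-neighborhood of the line is mapped within $O(N^2T/c_0)$ of these arcs. Its image therefore covers an area $O(N^2T/c_0)$ of the rescaled rectangle $L\times[c_0,4c_0]$. The sum over all the lines is $O(N^5T/c_0)=O(N^{-\kappa})$.
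\end{proof}

The \emph{curvature} of a vertex of $K_c$ is the solid angle of its normal cone, which equals its angle defect. The total curvature is $4\pi$. At a vertex there are three linearly independent leading frequencies. Hence a regular section contains no vertex. The three corresponding unit vectors span a tetrahedron of volume at least $1/(6N^3)$, so every vertex has curvature at least $1/(2N^3)$.

Let $k$ be a frequency with $v_k^+\ne0$ and $v_k^-\ne0$, and let $(f_1,f_2,k/|k|)$ be a right-handed orthonormal frame. Write $v_k^\pm=a^\pm(f_1\pm if_2)$, and put
\[ \rho(k)=a^-/a^+,\qquad d(k)=\big|\log|\rho(k)|\big| .\]
Rotating the frame by an angle $\Phi$ multiplies $\rho(k)$ by $e^{-2i\Phi}$. If one helical component vanishes, put $d(k)=\infty$. Let $H=R-W=2R-F$. This function is nonnegative and $4N$-Lipschitz. If $(k,\sigma)$ is leading at $y$ and $d(k)<\infty$, then
\[ R(y)-d(k)=s_{(k,-\sigma)}(y)\le W(y).\]
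The next lemma shows that $\rho$ is transported along a regular section with a small \emph{relative} error. This matters because $\rho$ or $1/\rho$ may be far smaller than $\delta$.

\begin{lem}\label{lem:transport}
Let $y,z\in\partial K_c$, with $y$ regular and $|y-z|\le1/N$. Let $k$ and $l$ be leading frequencies at $y$ and $z$ respectively. Assume that
\begin{equation}\label{tight}
d(k)\le H(y)+6,\qquad d(k)\le c-T .
\end{equation}
Then, in frames related by $\cR_{k\to l}$,
\[ \rho(l)=\rho(k)\big(1+O_*(\delta)\big),\qquad\text{and}\qquad d(l)\le H(z)+6 .\]
\end{lem}

\begin{proof}
Let $(k,\sigma)$ be leading at $y$. By \eqref{tight}, $W(y)\ge T$ and $k\in A'$. So Remark~\ref{rem:apply} applies with $m=1$. Also $|v^y_l|\ge e^{-2}$, so $l\in A\subset\ell$. Since $H(y)\le H(z)+4$, it suffices to prove the formula for $\rho(l)$ and the inequality $d(k)\le H(y)+1$.

In case (V), $v^y_k$ and $v^y_l$ are multiples of $n$ up to $O_*(\delta)$, and $\cR_{k\to l}$ fixes $n$. In the frames with $f_1=n$, both ratios equal $1+O_*(\delta)$. Both assertions follow.

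In case (E), let $l_*$ be the second frequency given by Proposition~\ref{prop:line}. At a frequency $p$ with $|p|=|k|$ we have
\begin{equation}\label{wv}
w^y_p=-2\sigma|k|\,e^{H(y)}\,(v^y_p)^{-\sigma}.
\end{equation}
In particular $|w^y_k|=2|k|e^{H(y)-d(k)}\ge e^{-6}$. A mode attaining $W(y)$ contributes at least $1/(2N)$ to $w^y$. By (E), its frequency is $k$, or it is $l_*$ and $|l_*|=|k|$. By \eqref{wv}, the coefficient of $w^y$ at this frequency has modulus $2|k|$. Hence $2|k|\le(1+O_*(\delta))|w^y_k|$, which gives $d(k)\le H(y)+1$.

If $l=k$ we are done. Otherwise $l=l_*$, $|l|=|k|$ and $|\alpha|\ge e^{-3}$. The formula for $v^y$ in (E) gives
\[ (v^y_l)^{\sigma}=\alpha\big(1+O_*(\delta)\big)\,\cR_{k\to l}(v^y_k)^{\sigma}.\]
The formula for $w^y$, together with \eqref{wv}, gives the same relation with $-\sigma$ in place of $\sigma$. Taking the quotient proves the lemma.
\end{proof}

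\begin{proof}[Proof of Theorem~\ref{thm:3D}]
We first choose the sections. Divide $[c_0,4c_0]$ into $3000$ equal intervals. If $c$ lies in the interval with left endpoint $c'$, then convexity and $R(0)=O(1)$ give
\[ K_{c'}\subset K_c\subset1.002\,K_{c'} .\]
Let $\langle\cdot,\cdot\rangle_*$ be the inner product whose unit ball is the ellipsoid of least volume containing $K_{c'}$. By John's theorem \cite{J}, there are unit vectors $z_j\in K_{c'}$ and weights $\mu_j>0$, with $\sum\mu_j=3$, such that $\sum\mu_j\langle z_j,e\rangle_*^2=1$ for every unit vector $e$. So for each such $e$, some $z_j$ has $\langle z_j,e\rangle_*^2\ge1/3$. Taking $e$ orthogonal to the points already chosen, we find three of them, $z_1,z_2,z_3$, with $\langle z_a,z_b\rangle_*^2\le2/3$ for $a\ne b$. The six points $\pm z_a$ are at mutual $*$-distance greater than $0.6$.

For $\sigma_a\in[0.98,0.99]$, consider the cap
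\[ C_a(c)=\{y\in\partial K_c:\langle z_a,y\rangle_*\ge\sigma_a\},\]
and let $\Gamma_a(c)$ be the section that bounds it. The cap lies within $*$-distance $0.22$ of $z_a$, so the six caps $\pm C_a(c)$ are disjoint. Each of them contains a vertex, and $K_c$ is symmetric. Hence, for every level, one of the three caps has total curvature $\Phi$ with
\begin{equation}\label{curv}
\frac1{2N^3}\le\Phi\le\frac{2\pi}3 .
\end{equation}

As $\sigma_a$ varies, the plane of $\Gamma_a(c)$ moves through a Euclidean distance at least $c_0/(200N)\ge r_0$. By Lemma~\ref{lem:sections}, we can fix $\sigma_a$ so that $\Gamma_a(c)$ is regular outside a set of levels of measure $o(c_0)$.

Next, let $Y_a$ be a plane through the origin containing $\tau$ and $z_a$. Let $\Gamma'_a(c)$ be the section cut by $y_0+Y_a$. It contains $y(c)$. The offset of this plane has probability density at most $1/r_0$ on $[-r_0,r_0]$. By Lemma~\ref{lem:sections}, with probability $1-o(1)$ the section $\Gamma'_a(c)$ is also regular outside a set of levels of measure $o(c_0)$. Since $y_0\in0.002\,K_{c_0}$, the segment from $y_0$ to $y_0+0.995z_a$ lies in the interior of $K_c$ and crosses the plane of $\Gamma_a(c)$. So $\Gamma'_a(c)$ meets $\Gamma_a(c)$.

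Only a bounded number of families of sections are involved. By Proposition~\ref{prop:select}, we can therefore choose $y_0$, $c$ and $a$ with the following properties: $y(c)$ is simple and $k'=k$ there, the sections $\Gamma_a(c)$ and $\Gamma_a'(c)$ are regular, and $C_a(c)$ satisfies \eqref{curv}.

We now transport $\rho$. Since $k'=k$, the value $W(y(c))$ is attained by the second helical component at $k$. By \eqref{Wlarge},
\[ d(k)=H(y(c))\le c-2T .\]
Walk from $y(c)$ along $\Gamma'_a(c)$ to $\Gamma_a(c)$, then to a point of $\Gamma_a(c)$ which is not a corner, and then once around $\Gamma_a(c)$. Use $O_*(1)$ steps of length at most $1/N$. On the final circuit, stop at least once on each side and never at a corner. Each step changes $d$ by $O_*(\delta)$, so by induction \eqref{tight} holds at every stop, and Lemma~\ref{lem:transport} applies to every step.

At a stop of the final circuit, the leading frequency is unique, by regularity, and it is an outer normal to the face of $K_c$ containing that stop. Each rotation $\cR_{k\to l}$ on the circuit is either the identity or the rotation about the common edge of two adjacent faces. The composition of these rotations is thus the parallel transport around $\Gamma_a(c)$ on the polyhedral surface $\partial K_c$. By the Gauss--Bonnet theorem it is a rotation by $\pm\Phi$. We have returned to the same coefficient of $v$, so
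\[ e^{2i\Phi}=1+O_*(\delta).\]
This contradicts \eqref{curv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{main} fails for infinitely many $N$, and let $J=[t_0,t_1]\subset I$. If the Fourier support of $u(t_0)$ spans a plane, then $u$ is degenerate on $J$ by Section~\ref{sec:2D}. Otherwise, by Lemma~\ref{lem:time} and Theorem~\ref{thm:3D}, either the support lies on a line through the origin or $u(t_0)$ is an eigenfield of the curl. In these two cases $U^N(t)=e^{\nu(t-t_0)\Delta}P_Nu(t_0)$, and \eqref{galerkin} shows that $u$ is degenerate on $J$. Since $J$ is arbitrary, $u$ solves the heat equation on $I$. The heat equation preserves each of the forms (i)--(iii) in both time directions, so $u$ is degenerate on $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Let $J\subset I$ be a compact interval and $6<\gamma'<\gamma$. By analyticity, $u$ is nondegenerate on the interior of $J$. So Theorem~\ref{thm:main}, with an exponent between $6$ and $\gamma'$, gives $\max_JE_N\ge\exp(-N^{\gamma'})$ for large $N$. The functions $E_N=\sum_{|k|>N}u_k\cdot u_{-k}$ extend holomorphically to a fixed neighborhood of $J$, with a common bound.

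For functions $g$ with these holomorphy and boundedness properties, Cartan's estimate \cite[Lecture~11]{L} states the following. If $\max_J|g|\ge e^{-\Lambda}$ with $\Lambda\ge1$, then $\{t\in J:|g(t)|<e^{-h\Lambda}\}$ has measure at most $Ce^{-h/C}$. We take $\Lambda=N^{\gamma'}$ and $h=N^{\gamma-\gamma'}$, and apply the Borel--Cantelli lemma.
\end{proof}

\section{A uniform bound, with forcing and Coriolis effect}\label{sec:forced}

Theorem~\ref{thm:3D} uses the equation only through \eqref{static}, and the fields $v^N$ need not come from a single solution. This gives a uniform statement for
\begin{equation}\label{NSC}
\partial_tu-\nu\Delta u+\mathbb P(\Omega\times u)+B(u)=f,\qquad\nabla\cdot u=0 .
\end{equation}
Here $\Omega\in\R^3$, and $f$ is a time-independent, real, mean-zero, divergence-free trigonometric polynomial.

\begin{thm}\label{thm:forced}
For every $\gamma>6$ and $M\ge1$ there is $N_0$ with the following property. Let $u$ be a real, mean-zero, weakly continuous solution of \eqref{NSC} on $[0,1/M]$, with
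\[ 0\le\nu\le M,\qquad|\Omega|\le M,\qquad\|f\|_{L^2}\le M,\qquad\sup_t\|u(t)\|_{L^2}\le M .\]
Consider the helical components $u_k^\sigma(0)$ with $|k|\le M$ and modulus at least $1/M$. Assume that they include three with linearly independent frequencies, two with different eigenvalues $\sigma|k|$, and one at each frequency of $f$. Then
\[ \int_0^{1/M}E_N(t)\,dt\ge\exp(-N^\gamma)\qquad\text{for all $N\ge N_0$.}\]
\end{thm}

\begin{proof}
Otherwise there are counterexamples $(u^N,\nu^N,\Omega^N,f^N)$ for infinitely many $N$. Apply the proof of Lemma~\ref{lem:time} to each of them, with $J=[0,1/M]$ and with the Galerkin system of \eqref{NSC}. The Coriolis term is a bounded skew-symmetric Fourier multiplier, and the force is independent of time and has no frequency beyond $M$. So all the estimates hold, with constants depending only on $M$ and $\gamma$. We obtain fields $v^N$, bounded in $L^2$, with $\|v^N-P_Nu^N(0)\|_{L^2}\to0$ and
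\[ |B(v^N)_k|\lesssim|v^N_k|+|f^N_k|+\exp(-N^\beta).\]
At each frequency of $f^N$ we have $|v^N_k|\ge1/(2M)$, so the term $|f^N_k|$ can be absorbed. A subsequence of $v^N$ is therefore almost stationary. Its limit has three linearly independent frequencies and two helical components with different eigenvalues. This contradicts Theorem~\ref{thm:3D}.
\end{proof}

\end{document}
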